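\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Indecomposability by leading terms]{Branching law for
$(\GL_{n+1}(F),\GL_n(F))$: indecomposability by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

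\begin{abstract}
Consider an irreducible smooth representation of $\GL_{n+1}(F)$, with $F$ a
non-Archimedean local field. K.~Y.~Chan proved that two non-zero submodules of
a Bernstein component of its restriction to $\GL_n(F)$ always meet. We give a
short proof, based on the leading terms of degenerate Whittaker functions. The
same proof applies to Zelevinsky induced modules, for which Chan conjectured
the result.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $F$ is a non-Archimedean local field, $G_n=\GL_n(F)$, and
representations are smooth and complex. We embed $G_n$ in $G_{n+1}$ by
$g\mapsto\diag(g,1)$. As in \cite{Ch}, a representation is called
\emph{strongly indecomposable} if the intersection of two non-zero submodules
is never zero. Our purpose is to give a short proof of the main theorem of
Chan's paper \cite[Theorem 1.3]{Ch}.

\begin{theorem}[see Theorem \ref{thm main}]\label{thm intro}
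If $\pi$ is an irreducible representation of $G_{n+1}$, then every non-zero
Bernstein component of $\pi|_{G_n}$ is strongly indecomposable, and hence
indecomposable.
\end{theorem}

The proof in \cite{Ch} is the only earlier one known to us. It compares the
left and the right Bernstein--Zelevinsky filtrations of $\pi$. Submodules of
their layers are studied with affine Hecke algebras and the Bernstein center.
The comparison then requires an asymmetry theorem for left and right
derivatives, whose proof involves products of Speh representations and the
combinatorics of multisegments.

The proof below uses one filtration and none of these tools. Without any
change, it also covers the Zelevinsky induced modules
$\zeta(\fm)=\langle\Delta_1\rangle\times\dots\times\langle\Delta_l\rangle$,
and so proves \cite[Conjecture 5.4]{Ch}.

\begin{theorem}[see Theorem \ref{thm main}]\label{thm intro zeta}
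For any multisegment $\fm$ for $G_{n+1}$, every non-zero Bernstein component of
$\zeta(\fm)|_{G_n}$ is strongly indecomposable.
\end{theorem}

The idea is visible for a generic irreducible representation of $G_2$. Its
Kirillov model consists of functions on $F^\times$ which vanish near infinity.
A Bernstein component for $G_1$ is therefore a $\C[z^{\pm1}]$-module of formal
Laurent series. It has rank one, because $C_c^\infty(F^\times)$ has finite
codimension in the model. It has no torsion, because a non-zero Laurent series
has a leading term. A torsion-free module of rank one is strongly
indecomposable.

In general, let $\sigma$ be the (shifted) highest derivative of $\pi$, and let
$k+1$ be its order. To each inertial class $\ft$ of $G_k$ we attach a field
$K_\ft$ and an exact functor $D_\ft$ on representations of $G_n$, the generic
fibre of a Jacquet module. The two observations above become:
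\begin{enumerate}
\item $D_\ft(\pi)\cong\sigma\otimes K_\ft$ for every $\ft$
(Proposition \ref{prop fibre});
\item every non-zero $G_n$-submodule $\tau$ of $\pi$ has $D_\ft(\tau)\neq0$ for
some $\ft$ (Proposition \ref{prop nonzero}).
\end{enumerate}
The first comes from the geometric lemma. The second holds because the leading
terms of the degenerate Whittaker functions of $\tau$ span a non-zero submodule
of the Gelfand--Graev representation of $G_k$. This step takes the place of the
asymmetry theorem.

\subsection{Sources of the ideas}
The information we need about $\pi$ is Theorem \ref{thm Z}, which belongs to
Zelevinsky's classification \cite{Ze}. It concerns the mirabolic subgroup, over
which $\pi$ has finite length. The passage from that subgroup to $G_n$ is
carried out here in full.

Detecting an intersection in a Jacquet module, with the help of the geometric
lemma, is Chan's method for a single layer \cite[Section 4]{Ch}. The module $S$
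and the ring $R$ of Section \ref{sec fibre} come from Bernstein's theory of
projective generators. Lemmas \ref{lem cusp} and \ref{lem E}(1) are known: see
\cite{BH}, and \cite{CS} for a Hecke algebra version. Our proof of them follows
Baki\'c and Savin \cite[Proposition 3.1]{BS}. Two further devices are taken
from the Rankin--Selberg theory of Jacquet, Piatetski-Shapiro and Shalika
\cite{JPSS81,JPSS83} (see also \cite[Section 3]{MM}). One is to cut a Whittaker
function along the level sets of $|\det|$. The other is to discard the upper
Bernstein--Zelevinsky layers at a generic parameter.

\subsection{Organization of the paper}
Section \ref{sec prelim} states the results that we quote. Section
\ref{sec fibre} defines $D_\ft$ and proves (1), and Section \ref{sec leading}
proves (2). Section \ref{sec main} deduces both theorems, together with Chan's
result on irreducible submodules of $\pi|_{G_n}$. The classification of
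projective restrictions in \cite{Ch} is a separate result and is not treated
here.

\section{Jacquet modules and derivatives}\label{sec prelim}

\subsection{Notations}
Let $\mathcal O$ be the ring of integers of $F$, let $\varpi$ be a uniformizer,
and write $|x|=q^{-\val x}$. Put $G_n^0=\{g\in G_n:|\det g|=1\}$. Fix a
non-trivial character $\psi$ of $F$. On the upper unitriangular group
$U_n\subset G_n$, put $\psi_n(u)=\psi(u_{1,2}+\dots+u_{n-1,n})$. The
Gelfand--Graev representation is the compactly induced representation
$\Pi_n=\ind_{U_n}^{G_n}\psi_n$. The group $G_0$ is trivial and $\Pi_0=\C$.

Let $\gamma=(\gamma_i)$ be a composition of $n$, with zero parts allowed. Let
$G_\gamma N_\gamma$ be the block upper triangular parabolic subgroup with Levi
factor $G_\gamma=\prod_iG_{\gamma_i}$. We write $J_\gamma$ for its normalized
Jacquet functor, and $\times$ for normalized parabolic induction. The functor
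$J_\gamma$ is exact and preserves finite length.

Let $\fB(G_n)$ be the set of inertial classes of $G_n$, and let
$X=\bigoplus_{\fs}X_\fs$ be the Bernstein decomposition of a representation
$X$ \cite{BD}. An inertial class is a multiset of irreducible cuspidal
representations, each taken up to unramified twist. We write $+$ for the union
of multisets. If $X=X_\fs$, then $J_\gamma X$ has non-zero components only at
classes $(\fs_i)$ of $G_\gamma$ with $\sum_i\fs_i=\fs$.

\subsection{Jacquet modules}\label{ss jacquet}
Let $X$ and $X'$ be representations of $G_{n-j}$ and $G_j$. By the geometric
lemma \cite[2.12]{BZ77}, $J_\gamma(X\times X')$ has a finite filtration with one
piece for each pair of compositions $\alpha$ of $n-j$ and $\beta$ of $j$ such
that $\alpha_i+\beta_i=\gamma_i$ for all $i$. The piece is obtained from
$J_\alpha X\boxtimes J_\beta X'$ by parabolic induction from
$\prod_i(G_{\alpha_i}\times G_{\beta_i})$ to $G_\gamma$.

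A similar Mackey computation, in which only the open orbit contributes, gives
\begin{equation}\label{eq BH}
J_{(k_1,\dots,k_r)}\Pi_k\cong\Pi_{k_1}\boxtimes\dots\boxtimes\Pi_{k_r}.
\end{equation}
This is \cite[Theorem 2.2]{BH}, after conjugating a lower triangular parabolic
subgroup to an upper triangular one by a permutation of the blocks.

\subsection{Cuspidal representations}\label{ss cusp}
We use three classical facts about an irreducible cuspidal representation
$\rho$ of $G_d$.
\begin{enumerate}
\item[(C1)] The restriction $\rho|_{G_d^0}$ is a finite direct sum of
irreducible representations with compactly supported matrix coefficients. If
$\eta$ is one of them, every representation of $G_d^0$ is the direct sum of a
multiple of $\eta$ and a representation with no subquotient isomorphic to
$\eta$ \cite[Sections 2 and 3]{BZ76}.
\item[(C2)] The space
$\Hom_{G_d}(\Pi_d,\rho)\cong\Hom_{U_d}(\rho^\vee,\psi_d^{-1})$ is
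one-dimensional (Gelfand and Kazhdan; see \cite[Section 5]{BZ76}).
\item[(C3)] If $\rho'$ is irreducible cuspidal and is not an unramified twist
of $\rho$, then $\rho\times\rho'\cong\rho'\times\rho$
\cite[Theorems 1.9 and 4.2]{Ze}.
\end{enumerate}

\subsection{Derivatives}
Let $M_n\subset G_{n+1}$ be the mirabolic subgroup, whose elements have last
row $(0,\dots,0,1)$. For $1\le i\le n+1$, put
\[
V_i=\left\{\begin{pmatrix}I_{n+1-i}&*\\0&u\end{pmatrix}:u\in U_i\right\}
\subset M_n,
\]
and view $\psi_i$ as a character of $V_i$ through $u$. Note that $M_n=V_1G_n$
and $V_1\subset V_i$.

For a representation $\pi$ of $M_n$ or $G_{n+1}$, the derivative $\pi^{(i)}$ is
the space of $(V_i,\psi_i)$-coinvariants, with the normalized action of
$G_{n+1-i}$. It is an exact functor of $\pi$. Put
$\pi^{[i]}=|\det|^{1/2}\pi^{(i)}$. The \emph{level} of $\pi\ne0$ is the largest
$i$ with $\pi^{(i)}\neq0$. By \cite[3.5]{BZ77} and induction in stages,
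$\pi|_{G_n}$ has a filtration, the Bernstein--Zelevinsky filtration, with
layers
\begin{equation}\label{eq BZ}
\pi^{[j+1]}\times\Pi_j,\qquad 0\le j\le n.
\end{equation}

For a multisegment $\fm=\{\Delta_1,\dots,\Delta_l\}$, numbered so that no
segment precedes a later one, put
$\zeta(\fm)=\langle\Delta_1\rangle\times\dots\times\langle\Delta_l\rangle$, in
the notation of \cite{Ze}.

\begin{theorem}[Zelevinsky]\label{thm Z}
Let $\pi$ be a representation of $G_{n+1}$ which is irreducible or of the form
$\zeta(\fm)$, and let $k+1$ be its level. Then:
\begin{enumerate}
\item[(Z1)] all derivatives of $\pi$ have finite length;
\item[(Z2)] every non-zero $M_n$-submodule of $\pi$ has level $k+1$;
\item[(Z3)] $\pi^{(k+1)}$ has a unique irreducible submodule.
\end{enumerate}
\end{theorem}

Property (Z1) is in \cite[Section 4]{BZ77}. Property (Z2), called homogeneity
in \cite{Ze}, is \cite[Theorem 6.2 and Corollary 6.8]{Ze}. As for (Z3), the
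highest derivative of an irreducible representation is irreducible
\cite[Theorem 8.1]{Ze}. That of $\zeta(\fm)$ is $\zeta(\fm^-)$, where $\fm^-$
is obtained by deleting the end of each segment, and $\zeta(\fm^-)$ has a
unique irreducible submodule \cite[Theorem 6.1]{Ze}.

\medskip
From now on, $\pi$ is a representation of $M_n$ of level $k+1$ which satisfies
(Z1)--(Z3). We put $m=n-k$ and $\sigma=\pi^{[k+1]}$, a representation of $G_m$.

\section{Generic fibres of Jacquet modules}\label{sec fibre}

\subsection{Cuspidal components of Gelfand--Graev representations}

\begin{lemma}\label{lem cusp}
Let $\rho$ be an irreducible cuspidal representation of $G_d$. There is an
irreducible summand $\rho^0$ of $\rho|_{G_d^0}$ such that
$S_\rho=\ind_{G_d^0}^{G_d}\rho^0$ has the following properties:
\begin{enumerate}
\item $\Pi_d\cong S_\rho\oplus S'$, where $\Hom_{G_d^0}(\rho^0,S')=0$;
\item $\End_{G_d}(S_\rho)$ is a Laurent polynomial ring $\C[\theta^{\pm1}]$,
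and $\varpi I_d$ acts on $S_\rho$ as a positive power of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1), we can write $\ind_{U_d}^{G_d^0}\psi_d=\rho^0\oplus Q$, where $\rho^0$
is a direct sum of copies of irreducible summands of $\rho|_{G_d^0}$, and no
such summand is a subquotient of $Q$. Then
$\Hom_{G_d^0}(\rho^0,\rho)=\Hom_{G_d}(\Pi_d,\rho)$ is one-dimensional by (C2),
so $\rho^0$ is irreducible. Put $S'=\ind_{G_d^0}^{G_d}Q$. Over $G_d^0$ it is a
direct sum of conjugates of $Q$, and conjugation permutes the summands of
$\rho|_{G_d^0}$. This gives (1).

The algebra
\[
\End_{G_d}(S_\rho)=\bigoplus_{g\in G_d/G_d^0}\Hom_{G_d^0}(\rho^0,g\rho^0)
\]
is graded by $\val\det g\in\Z$. By Schur's lemma, its graded pieces have
dimension at most one, and its non-zero homogeneous elements are invertible.
The action of $\varpi I_d$ has degree $d>0$. So (2) holds for a suitably scaled
homogeneous element $\theta$ of least positive degree.
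\end{proof}

\subsection{The functors $E_\ft$}
For each $\ft\in\fB(G_k)$, fix an ordered list $\rho_1,\dots,\rho_r$ of
cuspidal representations of $G_{k_1},\dots,G_{k_r}$ which represents $\ft$. Put
$\kappa=(k_1,\dots,k_r)$ and
\[
L=G_\kappa,\qquad L^0=\prod_iG_{k_i}^0,\qquad
\rho^0=\rho_1^0\boxtimes\dots\boxtimes\rho_r^0,\qquad S=\ind_{L^0}^L\rho^0 .
\]
Then $S=S_{\rho_1}\boxtimes\dots\boxtimes S_{\rho_r}$ lies in the Bernstein
block of $\rho_1\boxtimes\dots\boxtimes\rho_r$, and
\[
R=\End_L(S)=\C[\theta_1^{\pm1},\dots,\theta_r^{\pm1}].
\]
Let $K_\ft$ be the fraction field of $R$. Let $z_i$ be the central element of
$L$ equal to $\varpi I_{k_i}$ in the $i$-th block and to the identity in the
others. By Lemma \ref{lem cusp}(2), the action on $S$ identifies
\[
A=\C[z_1^{\pm1},\dots,z_r^{\pm1}]
\]
with a subring of $R$ over which $R$ is finite. When $k=0$, we have $r=0$ and
$A=R=K_\ft=\C$.

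For a representation $Y$ of $G_k$, define the $R$-module
\begin{equation}\label{eq E}
E_\ft(Y)=\Hom_L(S,J_\kappa Y)=\Hom_{L^0}(\rho^0,Y_{N_\kappa}).
\end{equation}
The element $z_i\in A$ acts on it through the action of $z_i\in L$ on
$J_\kappa Y$. Since $L^0N_\kappa\subset G_k^0$, the last expression in
\eqref{eq E} defines a vector space $E_\ft(Y)$ even when $Y$ is only a
representation of $G_k^0$. In this generality $E_\ft$ is exact, by (C1), and
commutes with direct sums.

\begin{lemma}\label{lem E}
\leavevmode
\begin{enumerate}
\item For every $\ft$, the $R$-module $E_\ft(\Pi_k)$ is free of rank one.
\item If $Y$ is a non-zero representation of $G_k$, then $E_\ft(Y)\ne0$ for
some $\ft$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq BH} and Lemma \ref{lem cusp}(1),
$E_\ft(\Pi_k)\cong\Hom_L(S,S)=R$.

For (2), exactness lets us assume that $Y$ is irreducible. Let $\ft$ be its
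inertial class, and embed $Y$ in a product $\rho_1'\times\dots\times\rho_r'$ of
cuspidal representations. By (C3) we may reorder the factors so that each
$\rho_i'$ is an unramified twist of $\rho_i$. Then $J_\kappa Y$ maps onto
$\rho_1'\boxtimes\dots\boxtimes\rho_r'$, whose restriction to $L^0$ contains
$\rho^0$. Hence $E_\ft(Y)\neq0$.
\end{proof}

\subsection{The generic fibre of the restriction}
For a representation $X$ of $G_n$, apply $E_\ft$ to the $G_k$-action on
$J_{(m,k)}X$, and put
\[
D_\ft(X)=K_\ft\otimes_RE_\ft(J_{(m,k)}X)=K_\ft\otimes_R\Hom_L(S,J_\gamma X).
\]
Here $\gamma=(\gamma_0,\dots,\gamma_r)=(m,k_1,\dots,k_r)$. The functor $D_\ft$
is exact, and its values are $K_\ft$-vector spaces with an action of $G_m$.

\begin{proposition}\label{prop fibre}
For every $\ft\in\fB(G_k)$, we have $D_\ft(\pi)\cong\sigma\otimes_\C K_\ft$.
\end{proposition}

\begin{proof}
The non-zero layers in \eqref{eq BZ} have the form $\omega\times\Pi_j$, with
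$j\le k$ and $\omega$ of finite length. Let $Z$ be the piece of
$J_\gamma(\omega\times\Pi_j)$ indexed by $(\alpha,\beta)$, as in Section
\ref{ss jacquet}. We compute $K_\ft\otimes_R\Hom_L(S,Z)$.

\smallskip\noindent
{\bf Case 1:} $\alpha_i>0$ and $\beta_i>0$ for some $i\ge1$. As a
representation of $L$, the piece $Z$ is induced from a proper parabolic
subgroup. Since $S$ is cuspidal, $\Hom_L(S,Z)=0$ by Frobenius reciprocity.

\smallskip\noindent
{\bf Case 2:} $\beta_i=0$ for some $i\ge1$. Then $z_i$ acts on $Z$ through its
action on $J_\alpha\omega$, as a central element of $G_\alpha$. Since
$J_\alpha\omega$ has finite length, a non-zero polynomial in $z_i$ kills $Z$.
Thus $K_\ft\otimes_R\Hom_L(S,Z)=0$.

\smallskip\noindent
{\bf Case 3:} $\beta_i=k_i$ for all $i\ge1$. Then $j=\beta_0+k$, which forces
$j=k$ and $\beta_0=0$. There is exactly one such piece, namely
$Z=\sigma\boxtimes J_\kappa\Pi_k$. By Lemma \ref{lem E}(1), it contributes
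$\sigma\otimes K_\ft$.

\smallskip
The proposition follows by exactness.
\end{proof}

\section{Leading terms of submodules}\label{sec leading}

\subsection{Supports of Whittaker functions}
Let $p:\pi\to\pi^{(k+1)}$ be the quotient map. The following estimate is
standard.

\begin{lemma}\label{lem support}
Let $\ell$ be a linear form on $\pi$ which factors through $p$, and let
$v\in\pi$. The function
\[
W_v(g)=\ell(\diag(I_m,g,1)v),\qquad g\in G_k,
\]
vanishes when $|\det g|$ is large. On each set $\{|\det g|=q^j\}$, its support
is compact modulo $U_k$.
\end{lemma}

\begin{proof}
We have $W_v(ug)=\psi_k(u)W_v(g)$ for $u\in U_k$, and $v$ has finitely many
translates under $\GL_k(\mathcal O)$. By the Iwasawa decomposition, it is
enough to consider diagonal matrices $a=\diag(a_1,\dots,a_k)$. Put $a_{k+1}=1$.

For $1\le i\le k$ and all small $x\in F$, the vector $v$ is fixed by the
elementary matrix in $V_{k+1}$ with entry $x$ at $(m+i,m+i+1)$. Hence
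$W_v(a)=\psi(xa_i/a_{i+1})W_v(a)$. So all the $|a_i/a_{i+1}|$ are bounded above
on the support of $W_v$. As $a_{k+1}=1$, so are all the $|a_i|$, and the first
assertion follows. If moreover $|a_1\cdots a_k|$ is fixed, then each $|a_i|$ is
also bounded away from zero.
\end{proof}

\subsection{Non-vanishing on submodules}

\begin{proposition}\label{prop nonzero}
Let $\tau$ be a non-zero $G_n$-submodule of $\pi$. Then $D_\ft(\tau)\neq0$ for
some $\ft\in\fB(G_k)$.
\end{proposition}

\begin{proof}
{\bf Step 1: $p(\tau)\ne0$.}
Since $M_n=V_1G_n$, the $M_n$-submodule $\tau^+$ generated by $\tau$ is spanned
by the vectors $uv$ with $u\in V_1$ and $v\in\tau$. Since $V_1\subset V_{k+1}$,
the vector $p(uv)$ is a scalar multiple of $p(v)$. Thus $p(\tau)=p(\tau^+)$. By
exactness this space is $(\tau^+)^{(k+1)}$, which is non-zero by (Z2).

\smallskip\noindent
{\bf Step 2: the leading terms form a submodule of $\Pi_k$.}
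By Step 1, we can choose $\ell$ as in Lemma \ref{lem support} with
$\ell|_\tau\neq0$. It is invariant under the subgroup $N_{(m,k)}$ of $G_n$. So
it descends to $Y=J_{(m,k)}\tau$, which we regard as a representation of $G_k$.
For $y\in Y$ and $g\in G_k$, put $f_y(g)=\ell(gy)$. If $y$ is the image of
$v\in\tau$, then $f_y=|\det|^{m/2}W_v$, so Lemma \ref{lem support} applies to
$f_y$. For $j\in\Z$, let
\[
Y_j=\{y\in Y: f_y(g)=0\text{ whenever }|\det g|>q^j\}.
\]
These subspaces increase with $j$. Since $f_{hy}(g)=f_y(gh)$, we have
\begin{equation}\label{eq shift}
hY_j=Y_{j+\val\det h}\qquad(h\in G_k).
\end{equation}
Hence each $Y_j$ is a representation of $G_k^0$, and
$\gr Y=\bigoplus_jY_j/Y_{j-1}$ is a representation of $G_k$. It is non-zero,
because some $f_y$ is non-zero and vanishes for large $|\det g|$.

Send $y\in Y_j$ to the function which equals $f_y$ on $\{|\det g|=q^j\}$ and
vanishes elsewhere. By Lemma \ref{lem support}, this function lies in $\Pi_k$.
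It is zero exactly when $y\in Y_{j-1}$, and different values of $j$ give
disjoint supports. We obtain a $G_k$-equivariant embedding
\[
0\neq\gr Y\hookrightarrow\Pi_k .
\]

\smallskip\noindent
{\bf Step 3: an element with a leading term is not torsion.}
By Lemma \ref{lem E}(2), choose $\ft$ with $E_\ft(\gr Y)\ne0$, and write
$E=E_\ft$. By Step 2 and Lemma \ref{lem E}(1), $E(\gr Y)$ embeds in $R$, so it
is torsion-free over $A$. As $E$ is exact on representations of $G_k^0$, the
$E(Y_j)$ are subspaces of $E(Y)$, and
\[
E(\gr Y)=\bigoplus_jE(Y_j)/E(Y_{j-1}).
\]
Grade $A$ by $\deg z_i=\val\det z_i=k_i$. By \eqref{eq shift}, a homogeneous
element of degree $d$ maps $E(Y_j)$ into $E(Y_{j+d})$. The maps it induces on
the quotients give its action on $E(\gr Y)$.

Choose $j$ and $\xi\in E(Y_j)$ with non-zero class $\bar\xi$ in
$E(Y_j)/E(Y_{j-1})$. Let $P\in A$ be non-zero, and let $P_d$ be its homogeneous
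part of highest degree $d$. Then $P\xi$ lies in $E(Y_{j+d})$, and its class
modulo $E(Y_{j+d-1})$ is $P_d\bar\xi\ne0$. Hence $P\xi\neq0$.

Since $R$ is a domain finite over $A$, every non-zero element of $R$ divides a
non-zero element of $A$. So no non-zero element of $R$ kills $\xi$, and
$D_\ft(\tau)=K_\ft\otimes_RE(Y)\neq0$.
\end{proof}

\section{Indecomposability under restriction}\label{sec main}

\subsection{The main theorem}
By Theorem \ref{thm Z}, the next result contains Theorems \ref{thm intro} and
\ref{thm intro zeta}.

\begin{theorem}\label{thm main}
Let $\pi$ be a representation of $M_n$ satisfying {\rm(Z1)--(Z3)}, and let
$\fs\in\fB(G_n)$. If $\tau$ and $\tau'$ are non-zero $G_n$-submodules of
$(\pi|_{G_n})_\fs$, then $\tau\cap\tau'\neq0$.
\end{theorem}

\begin{proof}
Let $\sigma_0$ be the unique irreducible submodule of $\sigma$, and let
$\fs_0\in\fB(G_m)$ be its inertial class. By Propositions \ref{prop fibre} and
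\ref{prop nonzero}, there is a class $\ft$ with
\[
0\ne D_\ft(\tau)\subset D_\ft(\pi)=\sigma\otimes K_\ft .
\]
Thus $D_\ft(\tau)$ has non-zero intersection with $\sigma\otimes C$ for some
finite-dimensional $\C$-subspace $C$ of $K_\ft$. The representation
$\sigma\otimes C$ of $G_m$ has finite length. By Schur's lemma, its irreducible
submodules are the $\sigma_0\otimes c$ with $0\ne c\in C$. So $D_\ft(\tau)$
contains one of them. Being a $K_\ft$-subspace, it contains
$\sigma_0\otimes K_\ft$.

Next we identify $\ft$. A Bernstein component of $J_\gamma\tau$ contributes to
$D_\ft(\tau)$ only if its class for $L$ is that of $S$. Its class $\fs'$ for
$G_m$ then satisfies $\fs'+\ft=\fs$. This determines $\fs'$, and the
$G_m$-representation $D_\ft(\tau)$ lies in the block of $\fs'$. As it contains
$\sigma_0$, we have $\fs'=\fs_0$. Hence $\fs_0+\ft=\fs$, so $\ft$ does not
depend on $\tau$.

The same $\ft$ therefore serves for $\tau'$. Since $D_\ft$ is exact,
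\[
D_\ft(\tau\cap\tau')=D_\ft(\tau)\cap D_\ft(\tau')\supset
\sigma_0\otimes K_\ft\neq0 .\qedhere
\]
\end{proof}

\subsection{Irreducible submodules}
Proposition \ref{prop nonzero} also recovers \cite[Theorem 1.6]{Ch}, which is
obtained there from the asymmetry theorem.

\begin{corollary}
Let $n\ge1$, and let $\pi$ be an irreducible representation of $G_{n+1}$. If
$\pi|_{G_n}$ has an irreducible submodule, then $\pi$ is one-dimensional.
\end{corollary}

\begin{proof}
Let $\tau$ be such a submodule, and suppose that $k\ge1$. For every $\ft$, the
Jacquet module $J_\gamma\tau$ has finite length, so a non-zero polynomial in
$z_1$ kills it. Then $D_\ft(\tau)=0$ for every $\ft$, contrary to Proposition
\ref{prop nonzero}. Hence $k=0$, and the Bernstein--Zelevinsky filtration shows
that $V_1$ acts trivially on $\pi$. The conjugates of $V_1$ generate
$\mathrm{SL}_{n+1}(F)$, so $\pi$ is a character.
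\end{proof}

\end{document}
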